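\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\ba}{\mathbb{B}^{n}(r)}

\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Explicit test functions and free boundary minimal annuli]{Explicit test functions and free boundary minimal annuli in spherical caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lima and Menezes that a free boundary minimal annulus immersed in a spherical cap by first eigenfunctions is rotational. The test functions are the components of $\Phi_\theta$ and $\Phi\wedge\Phi_s$, where $\Phi(s,\theta)$ is a conformal parametrization. No second variation formula is used and no Cauchy--Riemann boundary value problem has to be solved.
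\end{abstract}

\maketitle

\section{Introduction}

On a closed surface, a metric which maximizes the first eigenvalue of the Laplacian among metrics of the same area comes from a minimal immersion into a sphere by first eigenfunctions, as shown by Nadirashvili \cite{Na}. One is thus led to classify such immersions. Montiel-Ros \cite{MR} proved that the Clifford torus is the only torus in $\mathbb S^3$ with this property. For the Steklov problem, Fraser-Schoen \cite{FS} proved that the critical catenoid is the only free boundary minimal annulus immersed in a Euclidean ball by first eigenfunctions. Their theorem is the last step in the recent proof by Parise-Zhu \cite{PZ} of the uniqueness of embedded free boundary minimal annuli in the $3$-ball.

Lima-Menezes \cite{LM} developed the corresponding theory in spherical caps. They bounded an eigenvalue functional, related its maximizers to free boundary minimal immersions by first eigenfunctions, and classified these immersions for the annulus. This paper is about the classification \cite[Theorem C]{LM}; the other two results are neither used nor reproved. We first fix some notation.

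Let $e_0,\ldots,e_n$ be the canonical basis of $\R^{n+1}$, let $0<r<\frac{\pi}{2}$, and put $\ba=\{x\in\mathbb S^n;\ x_0\geq\cos r\}$. Let $(\si,g)$ be a compact surface with outward unit conormal $\nu$, which we identify with its image under the immersion. An isometric immersion $\Phi=(\phi_0,\ldots,\phi_n):(\si,g)\to\ba$ is minimal with free boundary precisely when
\begin{equation}\label{eq:fb}
\Delta_g\Phi+2\Phi=0\ \text{ in }\si,\qquad
\phi_0=\cos r\ \text{ and }\ \nu=\frac{(\cos r)\Phi-e_0}{\sin r}\ \text{ on }\pa\si.
\end{equation}
The \emph{Steklov eigenvalues with frequency $2$} are the numbers $\sigma_0\leq\sigma_1\leq\cdots$, repeated with multiplicity, for which the problem
\begin{equation}\label{eq:steklov}
\Delta_gf+2f=0\ \text{ in }\si,\qquad \pa_\nu f=\sigma f\ \text{ on }\pa\si
\end{equation}
has a nonzero solution. By \eqref{eq:fb}, $\phi_0$ solves \eqref{eq:steklov} with $\sigma=-\tan r$, and $\phi_1,\ldots,\phi_n$ solve it with $\sigma=\cot r$. So $\phi_1,\ldots,\phi_n$ lie in the $\sigma_1$-eigenspace exactly when $\sigma_1=\cot r$.

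The rotational minimal surfaces of Otsuki \cite{Ot} and do Carmo-Dajczer \cite{dCD} in $\mathbb S^3\subset\mathbb C^2$ are given, for $-\frac12<a\leq0$, by
\begin{equation}\label{eq:rot}
(\tau,\vartheta)\mapsto\Big(\sqrt{1-y^2}\,e^{i\psi},\,y\,e^{i\vartheta}\Big),\qquad
y=\sqrt{\tfrac12+a\cos2\tau},\qquad
\frac{d\psi}{d\tau}=\frac{\sqrt{1/4-a^2}}{y(1-y^2)}.
\end{equation}

\begin{thmA}[Lima-Menezes]
Let $\Phi:(\si,g)\to\ba$ be a free boundary minimal immersion of an annulus with $\sigma_1=\cot r$. Then $n=3$, the surface $\Phi(\si)$ is invariant under the rotations about a geodesic through $e_0$, and it is congruent to a piece of one of the surfaces \eqref{eq:rot}.
\end{thmA}

As usual, $n=3$ means that the smallest great sphere containing $\Phi(\si)$ has dimension three and passes through $e_0$.

The proof in \cite{LM} follows that of \cite[Theorem 6.6]{FS}. In conformal coordinates $(s,\theta)$, the field $\Phi_\theta$ is null for the quadratic form of the eigenvalue problem, and the difficulty is to show that its integral over $\pa\si$ vanishes. Both papers cancel this integral against fields on which the form is negative. They obtain those fields indirectly. They find negative directions for the second variation of area, make them conformal by solving a $\bar\pa$-problem through the Fredholm alternative, compare the second variations of area and energy (for which \cite{LM} uses \cite{L}), and count dimensions. Spezia \cite{Sp} treats the M\"obius band along the same lines.

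We keep the idea of Fraser-Schoen of cancelling the boundary integral of $\Phi_\theta$, but replace the whole construction by two explicit fields:
\[
U=(0,B_{01},B_{02},B_{03}),\qquad V=(B_{12},-B_{02},B_{01},0),\qquad
B_{ij}=\phi_i\,\pa_s\phi_j-\phi_j\,\pa_s\phi_i.
\]
The point is that conformality makes $\Phi_s$ null as well, and then $\Phi\wedge\Phi_s$ is null too. Each of $U$ and $V$ is made of three of the six components $B_{ij}$ of this bivector. In suitable axes the three omitted components are test functions for $\sigma_1$, so the form is negative on $U$ and $V$.

The current $\Phi\wedge d\Phi$ is classical in the theory of harmonic maps \cite{He}, and a component of its Euclidean analogue defines the stream function in \cite{PZ}. To our knowledge, its use here is new. The other ingredients are known: Cheng's nodal argument \cite{Ch}, the Hopf differential (see \cite{Ni,NZ}), and formula \eqref{eq:theta} below, which is essentially in \cite{FS,LM}. We include their proofs.

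In Section 2 we derive the two consequences of $\sigma_1=\cot r$ that we need. In Section 3 we prove some identities valid for every free boundary minimal annulus in $\mathbb B^3(r)$. In Section 4 we prove Theorem A.

\section{First eigenfunctions of the Steklov problem with frequency}

In this section $\Phi$ is as in Theorem A. For $f,h\in H^1(\si)$, define
\[
Q(f,h)=\int_\si\big(\langle\nabla f,\nabla h\rangle-2fh\big)\,dA-\cot r\int_{\pa\si}fh\,dL,
\qquad m(f)=\int_{\pa\si}f\,dL,
\]
and write $Q(f)=Q(f,f)$. For vector-valued maps, $Q$ is summed over the components and $m$ is taken componentwise.

\begin{lemma}\label{lem:positive}
If $m(f)=0$, then $Q(f)\geq0$. If moreover $Q(f)=0$, then $f$ solves \eqref{eq:steklov} with $\sigma=\cot r$, so that $Q(f,\cdot)=0$. If $f$ vanishes on $\pa\si$ and $f\not\equiv0$, then $Q(f)>0$.
\end{lemma}

\begin{proof}
Let $w>0$ be a first Dirichlet eigenfunction of $-\Delta_g$, with eigenvalue $\mu>0$. By Green's formula,
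\[
(\mu-2)\int_\si w\phi_0\,dA=-\cos r\int_{\pa\si}\pa_\nu w\,dL=\mu\cos r\int_\si w\,dA>0.
\]
Since $\phi_0>0$, we get $\mu>2$, which is the last assertion.

As $2$ is not a Dirichlet eigenvalue, the Dirichlet-to-Neumann operator of $\Delta_g+2$ is self-adjoint and bounded below, with compact resolvent \cite{AM}. Its eigenvalues are the $\sigma_j$. Write $f=\widehat f+f_0$, where $\Delta_g\widehat f+2\widehat f=0$ and $f_0\in H^1_0(\si)$, and let $c_j$ be the coefficients of $f|_{\pa\si}$ in an orthonormal basis of eigenfunctions. Then
\[
Q(f)=Q(f_0)+\sum_{j\geq0}(\sigma_j-\cot r)\,c_j^2.
\]
The eigenvalue $-\tan r$ is less than $\sigma_1$, so it is $\sigma_0$, and its eigenfunction $\phi_0$ is constant on $\pa\si$. Thus $m(f)=0$ means $c_0=0$, and the first two assertions follow.
\end{proof}

\begin{lemma}\label{lem:mult}
The multiplicity of $\sigma_1$ is at most three.
\end{lemma}

\begin{proof}
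Otherwise some $\sigma_1$-eigenfunction $f\not\equiv0$ vanishes together with its gradient at an interior point $p$. In conformal coordinates the minimal immersion $\Phi$ is real-analytic in the interior, hence so is every eigenfunction. The leading Taylor term of $f$ at $p$ is a harmonic polynomial of degree at least two. So there are four short segments issuing from $p$ on which $f$ has signs $+,-,+,-$, in cyclic order.

If $\{f>0\}$ is connected, there is a Jordan curve in $\{f>0\}\cup\{p\}$ which passes through $p$ along the two positive segments. Since $\si$ is planar, this curve separates the two negative segments. In any case, then, $f$ has three distinct nodal domains $D_1,D_2,D_3$.

Let $f_j\in H^1(\si)$ be equal to $f$ on $D_j$ and to zero elsewhere. Then $Q(f_j)=Q(f,f_j)=0$ and $Q(f_1,f_2)=0$. Some nonzero combination of $f_1$ and $f_2$ has zero boundary integral, and by Lemma \ref{lem:positive} it is an eigenfunction. But it vanishes on $D_3$, contradicting analyticity.
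\end{proof}

\section{Free boundary minimal annuli in conformal coordinates}

In this section $\Phi:(\si,g)\to\mathbb B^3(r)$ is any free boundary minimal immersion of an annulus, and $N$ is a unit normal. By uniformization we may assume that
\[
\si=[-T,T]\times\mathbb S^1,\qquad g=\lambda\,(ds^2+d\theta^2).
\]
Put $\rho=\sqrt\lambda$ and $\Delta_0=\pa_s^2+\pa_\theta^2$. The sign $\pm$ refers to the boundary circle $s=\pm T$. By \eqref{eq:fb}, we have $\Delta_0\Phi+2\lambda\Phi=0$ in $\si$, while $\pm\Phi_s=\rho\nu$ and $\nu_\theta=(\cot r)\Phi_\theta$ on $\pa\si$. Differentiating, we obtain
\begin{gather}
(\Delta_0+2\lambda)\Phi_\theta=-2\lambda_\theta\Phi,\qquad
(\Delta_0+2\lambda)\Phi_s=-2\lambda_s\Phi\qquad\text{in }\si,\label{eq:int}\\
\pm\Phi_{s\theta}-\rho(\cot r)\Phi_\theta=\rho_\theta\,\nu\qquad\text{on }\pa\si.\label{eq:bdry}
\end{gather}

\begin{lemma}\label{lem:hopf}
The second fundamental form of $\Phi$ is $\kappa\,(ds^2-d\theta^2)$ for a constant $\kappa\neq0$. Moreover,
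\begin{equation}\label{eq:zero}
\int_\si\lambda_\theta\,\pa_s\phi_0\,ds\,d\theta=0.
\end{equation}
\end{lemma}

\begin{proof}
By minimality and the Codazzi equations, $\langle\Phi_{ss},N\rangle-i\langle\Phi_{s\theta},N\rangle$ is a holomorphic function of $s+i\theta$. It is real on $\pa\si$ by \eqref{eq:bdry}, so it is a real constant $\kappa$. If $\kappa=0$, then $\si$ has curvature $1$. Since $\pa\si$ has geodesic curvature $\cot r>0$, this contradicts the Gauss-Bonnet theorem.

Now $\Phi_{s\theta}$ is orthogonal to $N$ and to $\Phi$, so
\[
2\lambda\Phi_{s\theta}=\lambda_\theta\Phi_s+\lambda_s\Phi_\theta.
\]
Let $J=\int_\si\lambda\,\pa_s\pa_\theta\phi_0\,ds\,d\theta$. Since $\pa_\theta\phi_0=0$ on $\pa\si$, integration by parts shows that $\lambda_\theta\,\pa_s\phi_0$ and $\lambda_s\,\pa_\theta\phi_0$ both have integral $-J$. Integrating the $e_0$-component of the last display gives $2J=-2J$, and \eqref{eq:zero} follows.
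\end{proof}

Let $B=\Phi\wedge\Phi_s$, with components $B_{ij}=\phi_i\,\pa_s\phi_j-\phi_j\,\pa_s\phi_i$, $0\leq i<j\leq3$.

\begin{lemma}\label{lem:null}
For every smooth $Z:\si\to\R^4$,
\begin{equation}\label{eq:theta}
Q(\Phi_\theta,Z)=2\int_\si\lambda_\theta\langle\Phi,Z\rangle\,ds\,d\theta+\int_{\pa\si}\rho_\theta\langle\nu,Z\rangle\,d\theta.
\end{equation}
Moreover, $Q(\Phi_\theta)=Q(\Phi_s)=0$ and
\begin{equation}\label{eq:sum}
\sum_{i<j}Q(B_{ij})=0.
\end{equation}
\end{lemma}

\begin{proof}
In our coordinates, Green's formula reads
\[
Q(W,Z)=-\int_\si\langle(\Delta_0+2\lambda)W,Z\rangle\,ds\,d\theta
+\int_{\pa\si}\langle\pm W_s-\rho(\cot r)W,Z\rangle\,d\theta.
\]
Together with \eqref{eq:int} and \eqref{eq:bdry} it gives \eqref{eq:theta}, and hence $Q(\Phi_\theta)=0$. If $W$ is either $\Phi_\theta$ or $\Phi_s$, then $\langle W,\Phi\rangle=0$ and $|W|^2=\lambda$. So in both cases
\[
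Q(W)=\int_{\pa\si}\big(\pm\tfrac12\lambda_s-\rho\lambda\cot r\big)\,d\theta,
\]
and $Q(\Phi_s)=0$ as well.

Next, $B_s=\Phi\wedge\Phi_{ss}$ and $B_\theta=\Phi_\theta\wedge\Phi_s+\Phi\wedge\Phi_{s\theta}$, the last two terms being orthogonal. Since $\langle\Phi,\Phi_{ss}\rangle=-\lambda$ and $\langle\Phi,\Phi_{s\theta}\rangle=0$, we get
\[
|B|^2=|\Phi_s|^2,\qquad |B_s|^2=|\Phi_{ss}|^2-\lambda^2,\qquad |B_\theta|^2=|\Phi_{s\theta}|^2+\lambda^2.
\]
Thus $Q(B)$ and $Q(\Phi_s)$ have the same integrands, which proves \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:B}
The functions $B_{12},B_{13},B_{23}$ vanish on $\pa\si$, and $B_{13},B_{23}$ are not both identically zero.
\end{lemma}

\begin{proof}
On $\pa\si$ we have $\pa_s\phi_i=\pm\rho(\cot r)\phi_i$ for $i=1,2,3$, which gives the first claim. Since $\kappa\neq0$, the open set $\{\phi_3\neq0\}$ is not empty. If $B_{13}\equiv B_{23}\equiv0$, then $\pa_s(\phi_1/\phi_3)=\pa_s(\phi_2/\phi_3)=0$ on this set. There, each curve $s\mapsto\Phi(s,\theta)$ lies locally in a $2$-plane through the origin, that is, in a great circle. Hence $\kappa=\langle\Phi_{ss},N\rangle=0$, a contradiction.
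\end{proof}

\section{Rotational symmetry of annuli immersed by first eigenfunctions}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:mult}, the span of $\phi_1,\ldots,\phi_n$ has dimension at most three. After an isometry fixing $e_0$, we may therefore regard $\Phi$ as a map into $\mathbb B^3(r)$. By Lemma \ref{lem:hopf}, its image lies in no great $2$-sphere. So $n=3$.

\medskip
\noindent{\bf Claim 1}: $m(\Phi_\theta)=0$.
\medskip

Let
\[
U=\phi_0\Phi_s-(\pa_s\phi_0)\Phi=(0,B_{01},B_{02},B_{03}).
\]
The vectors $m(U)$ and $m(\Phi_\theta)$ are orthogonal to $e_0$. Choose the axes $e_1,e_2,e_3$ so that
\[
m(U)=c\,e_1\ \text{ for some }c\in\R,\qquad m(\Phi_\theta)\in\mathrm{span}\{e_1,e_2\},
\]
and in these axes define
\[
V=(B_{12},-B_{02},B_{01},0).
\]
Then $m(V)=c\,e_2$, because $B_{12}=0$ on $\pa\si$. Also $m(B_{03})=0$. By \eqref{eq:sum} and Lemmas \ref{lem:positive} and \ref{lem:B},
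\begin{equation}\label{eq:neg}
\begin{split}
Q(U)&=-Q(B_{12})-Q(B_{13})-Q(B_{23})<0,\\
Q(V)&=-Q(B_{03})-Q(B_{13})-Q(B_{23})<0.
\end{split}
\end{equation}

The fields $\Phi_\theta,U,V$ are pairwise $Q$-orthogonal. First,
\[
Q(U,V)=-Q(B_{01},B_{02})+Q(B_{02},B_{01})=0.
\]
Second, $V$ is the cross product of the projections of $\Phi$ and $\Phi_s$ to $\mathrm{span}\{e_0,e_1,e_2\}$. It is therefore orthogonal to $\Phi$ and $\Phi_s$, hence to $\nu$, and \eqref{eq:theta} gives $Q(\Phi_\theta,V)=0$. Third, $\langle\Phi,U\rangle=-\pa_s\phi_0$ and $\langle\nu,U\rangle=\pm\rho\cos r$, so \eqref{eq:theta} and \eqref{eq:zero} give
\[
Q(\Phi_\theta,U)=-2\int_\si\lambda_\theta\,\pa_s\phi_0\,ds\,d\theta+\cos r\int_{\pa\si}\pm\rho\rho_\theta\,d\theta=0.
\]

Since $Q(U)<0$, Lemma \ref{lem:positive} shows that $c\neq0$. So there are $\alpha,\beta\in\R$ such that $m(\Phi_\theta-\alpha U-\beta V)=0$. By Lemma \ref{lem:positive} and $Q(\Phi_\theta)=0$,
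\[
0\leq Q(\Phi_\theta-\alpha U-\beta V)=\alpha^2Q(U)+\beta^2Q(V).
\]
By \eqref{eq:neg}, $\alpha=\beta=0$, and the claim follows.

\medskip
\noindent{\bf Claim 2}: $\lambda_\theta\equiv0$.
\medskip

We have $m(\Phi_\theta)=0$ and $Q(\Phi_\theta)=0$. Lemma \ref{lem:positive}, applied to each component, gives $Q(\Phi_\theta,Z)=0$ for every $Z$. Taking $Z=\lambda_\theta\Phi$ in \eqref{eq:theta}, we obtain $\int_\si\lambda_\theta^2\,ds\,d\theta=0$.

\medskip
\noindent{\bf Claim 3}: $\Phi(\si)$ is rotational.
\medskip

By Claim 2 and Lemma \ref{lem:hopf}, both fundamental forms are invariant under $\theta\mapsto\theta+t$. A connected surface in $\mathbb S^3$ is determined by these forms up to an ambient isometry, so
\[
\Phi(s,\theta+t)=R_t\,\Phi(s,\theta)\quad\text{for some }R_t\in O(4).
\]
Since $\Phi(\si)$ spans $\R^4$, the $R_t$ form a continuous one-parameter group, which is nontrivial because $\Phi_\theta\neq0$. This group fixes $e_0$, since $e_0=(\cos r)\Phi-(\sin r)\nu$ at every boundary point. It is therefore the group of rotations about a geodesic through $e_0$.

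\medskip

It remains to recover the parametrization \eqref{eq:rot}, which is the computation of \cite{Ot,dCD}. The curves $s\mapsto\Phi(s,\theta)$ are orthogonal to the orbits. If $\tau$ is their arclength and $\vartheta$ is the angle of rotation, then $\Phi=(\sqrt{1-y^2}\,e^{i\psi},\,ye^{i\vartheta})$ for functions $\psi(\tau)$ and $0<y(\tau)\leq\sin r$, and $g=d\tau^2+y^2d\vartheta^2$. The equation $(\Delta_g+2)(ye^{i\vartheta})=0$ becomes $(y^2)''+4y^2=2$. After translating $\tau$, we get $y^2=\frac12+a\cos2\tau$ with $a\leq0$. The condition $|\Phi_\tau|=1$ then reads
\[
y^2(1-y^2)^2(\psi')^2=\tfrac14-a^2.
\]
Since $\Phi$ is not totally geodesic, $\psi$ is not constant, so $a>-\frac12$. Up to a reflection, this is \eqref{eq:rot}.
\end{proof}

\end{document}
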